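\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\B}{\mathcal{B}}
\newcommand{\NB}{\mathcal{NB}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ot}{\otimes}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\calclayout

\begin{document}

\title[Extensions to the necklace braid group]{Extensions of braid representations to the necklace braid group: existence and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bullivant, Kimball, Martin and Rowell proved that completely reducible complex representations of the braid group $\B_n$ extend to the necklace braid group $\NB_n$. For $n\geq 3$ we show that \emph{every} finite-dimensional $\B_n$ representation over a field $k$ extends if and only if $n\neq0$ in $k$ and all finite extensions of $k(\sqrt{-1})$ have degree prime to $n$. We also classify all extensions, standard or not, of every irreducible $\B_n$ representation over an algebraically closed field, in terms of its tensor decompositions. This identifies the irreducible representations with a non-standard extension. It also gives all extensions of the irreducible Hecke algebra representations, for every parameter and characteristic, and of the irreducible LKB representations.
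\end{abstract}

\maketitle

\section{Introduction}

The statistics of point particles in the plane are described by representations of Artin's braid group $\B_n$. In three dimensions one studies loop excitations instead, and $\B_n$ is replaced by the motion group of a link. When the link consists of $n$ circles threaded on one further circle, this group is the \emph{necklace braid group} $\NB_n$. It contains $\B_n$, so one may ask which planar statistics can be carried by a necklace, and in how many ways. We approach these questions through the following presentation.

\begin{theorem}[\cite{BB}]
The group $\NB_n$ has generators $\sigma_1,\dots,\sigma_n,\tau$, with indices modulo $n$, and defining relations
\begin{enumerate}
\item[(B1)] $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$,
\item[(B2)] $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $i-j\not\equiv\pm1$,
\item[(N1)] $\tau\sigma_i\tau^{-1}=\sigma_{i+1}$,
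\item[(N2)] $\tau^{2n}=1$.\qed
\end{enumerate}
\end{theorem}

Without (N2) one obtains the annular braid group $\CB_n$. For $r\leq n$ we write $\B_r=\langle\sigma_1,\dots,\sigma_{r-1}\rangle$, and we set
\[
\gamma=\sigma_1\cdots\sigma_{n-1},\qquad \bar\gamma=\sigma_1^{-1}\cdots\sigma_{n-1}^{-1},\qquad J=\bar\gamma^{-1}\gamma=\sigma_{n-1}\cdots\sigma_1\sigma_1\cdots\sigma_{n-1}.
\]
Representations are finite-dimensional unless stated otherwise, and we use the same symbol for a braid and its image. An \emph{extension} of a $\B_n$ representation $(\rho,V)$ is a representation of $\NB_n$ (or of $\CB_n$, when we say so) on $V$ which restricts to $\rho$. It is determined by the image $T$ of $\tau$, and is \emph{standard} if $\gamma^{-1}T$ commutes with $\B_n$. For $n=2$ the choice $T=1$ always works, so we assume $n\geq3$ throughout.

Bullivant, Kimball, Martin and Rowell \cite[Theorem 2.2]{BKMR} proved that every completely reducible complex representation has a standard extension. They noted a non-semisimple example which also has one. They further computed some non-standard extensions, including ones of the Lawrence--Krammer--Bigelow (LKB) representation for $n=3,4$. Small representations of $\NB_n$ for $n\leq4$ were studied further in \cite{MA}, and the corresponding extension problem for the three-component loop braid group was considered in \cite{BCH}. Our first result gives the exact range of validity of the existence theorem.

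\begin{theorem}\label{thm:exist}
For a field $k$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every representation of $\B_n$ over $k$ extends to $\NB_n$.
\item[(ii)] Every representation of $\B_n$ over $k$ has a standard extension.
\item[(iii)] $n\neq0$ in $k$, and every finite extension of $k(\sqrt{-1})$ has degree prime to $n$.
\end{enumerate}
In particular, {\rm(i)} holds for all $n$ if and only if $k$ is real closed or is algebraically closed of characteristic $0$.
\end{theorem}

Thus over $\C$, and even over $\R$, no hypothesis on the representation is needed. The implication (iii)$\Rightarrow$(ii) is elementary. For (i)$\Rightarrow$(iii) one must rule out non-standard extensions too, and for this we classify them.

Call a decomposition $V=\bigoplus_s U_s\ot W_s$ into nonzero summands a \emph{splitting} of $\rho$ if
\begin{itemize}
\item every braid carries each summand $U_s\ot W_s$ onto a summand $U_{s'}\ot W_{s'}$ by a tensor product of maps $U_s\to U_{s'}$ and $W_s\to W_{s'}$, and
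\item $J$ carries each summand to itself.
\end{itemize}
Then $J=\bigoplus_s A_s\ot B_s$, where each $B_s$ is determined up to a scalar.

\begin{theorem}\label{thm:class}
Let $\rho$ be an irreducible representation of $\B_n$ over an algebraically closed field. Its extensions to $\CB_n$ are exactly the operators
\[
T=\gamma\cdot\bigoplus_s 1\ot B_s^{-1},
\]
where the splitting is arbitrary and the $B_s$ are scaled in any way for which $\bigoplus_s1\ot B_s$ commutes with $\B_{n-1}$. For each of these $T^n$ is a scalar, and the extensions to $\NB_n$ are those with $T^n=\pm1$.
\end{theorem}

If $\rho$ is primitive, that is, not induced from a proper subgroup, the answer is particularly simple. The extensions are the suitable scalar multiples of $\rho_1(\gamma)\ot\rho_2(\bar\gamma)$, where $\rho=\rho_1\ot\rho_2$ runs over the factorizations into projective representations. We do not classify the extensions of reducible representations, a problem which includes the whole representation theory of $\NB_n$.

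The two retractions $\CB_n\to\B_n$ given by $\tau\mapsto\gamma$ and $\tau\mapsto\bar\gamma$ are well known. They appear, for instance, in the classification of the endomorphisms of $\CB_n$ by Paris and Soroko \cite{PS}. The closest precedent we know for Theorem \ref{thm:class} is due to Chari and Pressley \cite{CP}: for $q$ not a root of unity, a $U_q(\widehat{\mathfrak{sl}}_N)$-module which is irreducible over $U_q(\mathfrak{sl}_N)$ belongs to one of two families of evaluation modules. For such $q$, our Theorem \ref{thm:hecke} is the Schur--Weyl counterpart of their result.

\subsection{Overview of paper}
In \S\ref{s:general} we construct standard extensions, prove Theorem \ref{thm:class}, and decide when all extensions of an irreducible representation are standard. In \S\ref{s:familiar} we work out the classification for Hecke algebra, cubic and LKB representations. In \S\ref{s:none} we use it to produce representations with no extension at all. This completes the proof of Theorem \ref{thm:exist} and shows what happens in infinite dimensions.

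\section{$\NB_n$ representations from $\B_n$ representations}\label{s:general}

\subsection{Standard extensions}
Write $\sigma=\sigma_{n-1}$. Let $z_r=(\sigma_1\cdots\sigma_{r-1})^r$ be the full twist, which is central in $\B_r$, and put $z=z_n$. Let $J'=\sigma_{n-2}\cdots\sigma_1\sigma_1\cdots\sigma_{n-2}\in\B_{n-1}$. We use the standard identities
\begin{gather*}
\gamma^n=z=\bar\gamma^{-n},\qquad J=zz_{n-1}^{-1}=\sigma J'\sigma,\\
\gamma\sigma_i\gamma^{-1}=\sigma_{i+1}\quad(i\leq n-2),\qquad \gamma^2\sigma\gamma^{-2}=\sigma_1.
\end{gather*}
In particular $J$ commutes with $\B_{n-1}$. The next lemma is the usual presentation of $\CB_n$ as an Artin group of type $B$.

\begin{lemma}\label{lem:K}
Let $\rho$ be a $\B_n$ representation of any dimension and $K$ an invertible operator. Then $T=\gamma K$ extends $\rho$ to $\CB_n$ if and only if
\begin{enumerate}
\item[(K1)] $K$ commutes with $\B_{n-1}$, and
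\item[(K2)] $K$ commutes with $\sigma K\sigma$.
\end{enumerate}
In that case $T^n$ commutes with $\B_n$, and $T$ extends $\rho$ to $\NB_n$ if and only if $T^{2n}=1$.
\end{lemma}

\begin{proof}
Define $\sigma_n=T\sigma T^{-1}$. Relation (N1) then says that
\begin{equation}\label{eq:T}
T\sigma_i=\sigma_{i+1}T\quad(i\leq n-2),\qquad T^2\sigma=\sigma_1T^2.
\end{equation}
Given these, each of (B1) and (B2) is conjugate under a power of $T$ to a relation of $\B_n$, as in \cite[Lemma 1.2]{BKMR}. The first part of \eqref{eq:T} is (K1). Under (K1) we have $T^2=\gamma^2\sigma^{-1}K\sigma K$. So the second part says that $\sigma$ commutes with $K\sigma K$, which is (K2). The last assertions follow from (N1) and (N2).
\end{proof}

\begin{prop}\label{prop:std}
If $k$ satisfies Theorem \ref{thm:exist}{\rm(iii)}, then every representation $\rho$ of $\B_n$ over $k$ has a standard extension $T=\gamma D$ with $D$ a polynomial in $\rho(z)$.
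\end{prop}

\begin{proof}
Let $L/k$ be finite and $c\in L^\times$. We first show that $\pm c$ is an $n$th power in $L$ for some choice of sign. Let $\ell$ be a prime dividing $n$. Over $L'=L(\sqrt{-1})$ every polynomial $x^\ell-b$ is reducible by (iii), and so has a root. If $n$ is odd, the same holds over $L$ itself, and we are done. If $n$ is even, then $c=w^{2n}$ for some $w\in L'$. Either $L'=L$, or taking norms gives $c^2=N_{L'/L}(w)^{2n}$. The claim follows.

Now let $Z=\rho(z)$. The algebra $k[Z]$ is a product of local Artinian algebras whose residue fields are finite over $k$. In each factor, one of the equations $x^n=\pm Z^{-1}$ has a solution in the residue field. This solution lifts by Hensel's lemma, because $n\neq0$ in $k$. Hence there is $D\in k[Z]$ with $D^{2n}=Z^{-2}$. It satisfies (K1) and (K2), and $(\gamma D)^{2n}=1$.
\end{proof}

\subsection{All extensions of an irreducible representation}
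The main step is the following commutation property. It was suggested by the fact that, for a surface $S$, making the twist of two nearby points trivial collapses the two-strand pure braid group to $\pi_1S\times\pi_1S$ (cf.\ \cite{Go}). Here $S$ is the $n$-punctured sphere and the two points are the ends of the annulus. The proof is algebraic.

Given $K$ satisfying (K1) and (K2), put
\[
K_n=K,\qquad K_i=\sigma_iK_{i+1}\sigma_i^{-1}\quad(1\leq i<n),\qquad M=JK.
\]
For any $K$ at all, the identity $J=\sigma J'\sigma$ gives
\begin{equation}\label{eq:M}
\sigma^{-1}M\sigma=J'\cdot\sigma K\sigma .
\end{equation}

\begin{lemma}\label{lem:commute}
The group $N=\langle K_1,\dots,K_n\rangle$ is normalized by $\B_n$. If $K$ commutes with $z$, then $M$ centralizes $N$.
\end{lemma}

\begin{proof}
The first statement is classical (cf.\ \cite{Chow}). It follows from the definition of the $K_i$ and the relations
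\begin{equation}\label{eq:artin}
\sigma_jK_i=K_i\sigma_j\quad(j\neq i-1,i),\qquad \sigma_i(K_{i+1}K_i)=(K_{i+1}K_i)\sigma_i .
\end{equation}
To check these, write $K_i=gKg^{-1}$ with $g=\sigma_i\cdots\sigma_{n-1}$. Then $g^{-1}\sigma_jg$ equals $\sigma_j$ for $j\leq i-2$ and $\sigma_{j-1}$ for $j>i$, so (K1) gives the first relation. The second relation is (K2) when $i=n-1$. Conjugation by $\sigma_{i+1}\sigma_i$ carries the case $i+1$ to the case $i$.

By \eqref{eq:M}, (K1) and (K2), the operator $\sigma^{-1}M\sigma$ commutes with $K$. That is, $M$ commutes with $K_{n-1}$. Also $M$ commutes with $\B_{n-1}$, since $J$ and $K$ do. Hence $M$ commutes with $K_1,\dots,K_{n-2}$, which are $\B_{n-1}$-conjugates of $K_{n-1}$. Finally, if $K$ commutes with $z$, then it commutes with $J=zz_{n-1}^{-1}$, and so $M$ commutes with $K_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $T=\gamma K$ be an extension to $\CB_n$. By Schur's lemma $z$ and $T^n$ are scalars, so Lemma \ref{lem:commute} applies. The group $N$ is normal in the irreducible group generated by $\rho(\B_n)$ and $K$. By Clifford's theorem $V$ is therefore a semisimple $N$-module. Write $V=\bigoplus_sU_s\ot W_s$, where the $W_s$ are pairwise non-isomorphic irreducible $N$-modules and the $U_s$ are multiplicity spaces. The linear span of $N$ and its commutant are
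\[
\mathcal A=\bigoplus_s1\ot\End(W_s),\qquad \mathcal A'=\bigoplus_s\End(U_s)\ot1 .
\]
Every braid normalizes $\mathcal A$. So it permutes the summands, and by the Skolem--Noether theorem it acts on them by tensor products of linear maps. Since $K\in\mathcal A$ and $M\in\mathcal A'$, we can write $K=\bigoplus1\ot B_s^{-1}$ and $M=\bigoplus A_s\ot1$. Then $J=MK^{-1}=\bigoplus A_s\ot B_s$. Thus we have a splitting, and (K1) is the stated condition on the $B_s$.

Conversely, take a splitting and suppose that $K=\bigoplus1\ot B_s^{-1}$ satisfies (K1). Define $\mathcal A'$ by the formula above. It contains $M=JK$, is normalized by $\B_n$, and commutes with $K$. So $K$ commutes with $\sigma^{-1}M\sigma$. It also commutes with $J'\in\B_{n-1}$, and \eqref{eq:M} gives (K2).
\end{proof}

Call an absolutely irreducible representation over $k$ \emph{rigid} if, over $\bar k$, every extension to $\CB_n$ has $T$ proportional to $\gamma$ or to $\bar\gamma$. All nonzero multiples of $\gamma$ and $\bar\gamma=\gamma J^{-1}$ do give extensions to $\CB_n$, by Lemma \ref{lem:K}. So if $\rho$ is rigid and $\rho(z)=\zeta$, the complete list of its extensions to $\NB_n$ over $k$ is
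\begin{equation}\label{eq:list}
T=\lambda\gamma\ \text{ with }\lambda^{2n}=\zeta^{-2},\qquad T=\lambda\bar\gamma\ \text{ with }\lambda^{2n}=\zeta^{2}\qquad(\lambda\in k).
\end{equation}

\begin{cor}\label{cor:prim}
Let $\rho$ be irreducible and primitive over an algebraically closed field. Its extensions to $\CB_n$ are exactly the nonzero multiples of the operators $\rho_1(\gamma)\ot\rho_2(\bar\gamma)$, where $\rho=\rho_1\ot\rho_2$ is a factorization into projective representations, one-dimensional factors being allowed. Moreover $\rho$ is rigid in each of the following cases:
\begin{enumerate}
\item[(a)] there is no factorization with both factors of dimension greater than $1$;
\item[(b)] $\dim\End_{\B_{n-1}}(V)\leq3$.
\end{enumerate}
\end{cor}

\begin{proof}
By primitivity a splitting has a single summand $U\ot W$, so it is a factorization. Write $J=A\ot B$, so that $B$ is a lift of $\rho_2(J)$ to $GL(W)$. We claim that $1\ot B$ automatically commutes with $\B_{n-1}$. The group $\B_r$ is generated by $\gamma_r=\sigma_1\cdots\sigma_{r-1}$ and $\sigma_1\gamma_r$, and $z_r=\gamma_r^r=(\sigma_1\gamma_r)^{r-1}$. Hence a lift of $\rho_2(z_r)$ commutes with all lifts of $\rho_2(\B_r)$. The claim follows from $J=z_nz_{n-1}^{-1}$. Since $\gamma J^{-1}=\bar\gamma$, Theorem \ref{thm:class} gives the first assertion.

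If $A$ or $B$ is a scalar, then $T$ is proportional to $\bar\gamma$ or $\gamma$, respectively. Otherwise both factors have dimension greater than $1$, and $1$, $A\ot1$, $1\ot B$, $A\ot B$ are linearly independent elements of $\End_{\B_{n-1}}(V)$.
\end{proof}

\subsection{When every extension is standard}
Let $\B_{a,n-a}$ be the group of braids whose permutation preserves $\{1,\dots,a\}$. A representation is induced from it exactly when $V=\bigoplus V_S$, where $S$ runs over the $a$-element subsets of $\{1,\dots,n\}$ and braids permute the $V_S$ through the symmetric group $\mathfrak S_n$.

\begin{theorem}\label{thm:unique}
Let $\rho$ be irreducible over an algebraically closed field. All its extensions to $\NB_n$ are standard if and only if $\rho(J)$ is a scalar and $\rho$ is not induced from any $\B_{a,n-a}$ with $0<a<n$.
\end{theorem}

\begin{proof}
Since $T$ can be rescaled, we may work with $\CB_n$. Standard means that $K$ is a scalar. If $\rho(J)$ is not a scalar, then $K=J^{-1}$ is non-standard. If $V=\bigoplus V_S$ is induced as above, let $K$ act on $V_S$ by a fixed scalar $c\neq0,1$ when $n\in S$, and by $1$ otherwise. Then (K1) holds. So does (K2), because $\sigma K\sigma$ preserves every $V_S$. This extension is non-standard.

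Conversely, suppose $\rho(J)$ is a scalar and $K$ defines an extension. Then $M$ is proportional to $K$, so $K$ is central in $N$ by Lemma \ref{lem:commute}. So are its conjugates, and $N$ is abelian. By Clifford's theorem the $K_i$ are simultaneously diagonalizable, and by \eqref{eq:artin} braids permute them through $\mathfrak S_n$. Fix an eigenvalue $c$ of $K$. Let $V_S$ be the sum of the joint eigenspaces on which $\{i:K_i=c\}=S$. By irreducibility the nonzero $V_S$ are those with $|S|=a$, for a single $a\geq1$. If $a<n$, then $\rho$ is induced from $\B_{a,n-a}$. If $a=n$, then $K=c$.
\end{proof}

\section{Extensions of Familiar $\B_n$ Representations}\label{s:familiar}

In the proofs of this section we pass to the algebraic closure. The hypotheses of Corollary \ref{cor:prim} can often be read off from $\sigma_1$ alone.

\begin{lemma}\label{lem:sigma}
Let $\rho$ be irreducible over an algebraically closed field.
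\begin{enumerate}
\item[(a)] If $\B_n$ transitively permutes the summands of a nontrivial direct sum decomposition of $V$, then $\sigma_1$ has a cycle of length $\ell\geq2$ on them. For any such cycle, the minimal polynomial of $\sigma_1$ has a factor $x^\ell-c$.
\item[(b)] If $\rho=\rho_1\ot\rho_2$ with both factors of dimension greater than $1$, then $\sigma_1=X\ot Y$ with neither $X$ nor $Y$ a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
The conjugates of $\sigma_1$ generate $\B_n$. So $\sigma_1$ cannot fix every summand in (a), and cannot act by a scalar on an irreducible factor in (b). In (a), take an eigenvector $v$ of $\sigma_1^\ell$ in one summand of the cycle. Then $v,\sigma_1v,\dots,\sigma_1^{\ell-1}v$ are independent, so the annihilator of $v$ is generated by a polynomial $x^\ell-c$.
\end{proof}

\subsection{Extensions of Hecke algebra representations}
The next theorem covers the irreducible constituents of the Burau and Jones representations, including those at roots of unity.

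\begin{theorem}\label{thm:hecke}
Over any field, every absolutely irreducible representation of $\B_n$ in which $\sigma_1$ satisfies a quadratic equation is rigid.
\end{theorem}

\begin{proof}
We may assume $\dim V>1$, so that $\sigma_1$ has minimal polynomial $x^2-bx-c$ with $c\neq0$. Suppose $b\neq0$. Then $\rho$ is primitive by Lemma \ref{lem:sigma}(a). If $\sigma_1=X\ot Y$ with $X,Y$ non-scalar, then in
\[
X^2\ot Y^2=b\,X\ot Y+c\,1\ot1
\]
the left side has tensor rank $1$ and the right side has tensor rank $2$, which is absurd. So Corollary \ref{cor:prim}(a) applies.

Suppose $b=0$. Rescaling the $\sigma_i$ does not affect (K1) or (K2), so we may assume that $\rho$ factors through $\mathfrak S_n$. Then $\rho(J)=1$. If $V=\bigoplus V_S$ were induced from $\B_{a,n-a}$ with $0<a<n$, we could define
\[
\Theta v=\sum_{i\in S,\ j\notin S}(i\ j)\,v\qquad(v\in V_S).
\]
This operator commutes with $\mathfrak S_n$. It is not a scalar, because the terms of the sum lie in distinct summands other than $V_S$. This contradicts Schur's lemma. By Theorem \ref{thm:unique} every extension is standard.
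\end{proof}

\subsection{Representations with more eigenvalues}

\begin{theorem}\label{thm:ratios}
Let $\rho$ be absolutely irreducible. Suppose that $\sigma_1$ is diagonalizable over $\bar k$ with distinct eigenvalues $\lambda_1,\dots,\lambda_r$, of any multiplicities, and that the ratios $\lambda_i/\lambda_j$ with $i\neq j$ are pairwise distinct. Then $\rho$ is rigid.
\end{theorem}

\begin{proof}
A factor $x^\ell-c$ of the minimal polynomial with $\ell\geq2$ would have distinct roots. This would give eigenvalues $\lambda,\omega\lambda,\omega^2\lambda$ with $\omega\neq1$, and two different ordered pairs with ratio $\omega$. So $\rho$ is primitive. If $\sigma_1=X\ot Y$ with $X,Y$ non-scalar, then both are diagonalizable, with eigenvalues $x\neq x'$ and $y\neq y'$, respectively. The pairs $(xy,x'y)$ and $(xy',x'y')$ then have the same ratio. So Corollary \ref{cor:prim}(a) applies.
\end{proof}

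For $r=3$ the conditions are $\lambda_i^2\neq\lambda_j^2$ and $\lambda_i^2\neq\lambda_j\lambda_l$ for distinct $i,j,l$. For such parameters the theorem covers all absolutely simple modules of the Birman--Murakami--Wenzl and cubic Hecke algebras.

\subsection{Extensions of the LKB representation}
Let $q,t\in k^\times$. The LKB representation has basis $v_{i,j}$ for $1\leq i<j\leq n$. In the conventions of \cite{Kr,BKMR}, the generator $\sigma_i$ fixes $v_{j,l}$ when $\{j,l\}\cap\{i,i+1\}=\emptyset$, and for $h<i$ and $j>i+1$,
\begin{align*}
\sigma_iv_{i,i+1}&=tq^2v_{i,i+1},\qquad \sigma_iv_{i+1,j}=v_{i,j},\qquad\sigma_iv_{h,i+1}=v_{h,i},\\
\sigma_iv_{i,j}&=(1-q)v_{i,j}+qv_{i+1,j}+tq(q-1)v_{i,i+1},\\
\sigma_iv_{h,i}&=(1-q)v_{h,i}+qv_{h,i+1}+q(q-1)v_{i,i+1}.
\end{align*}

\begin{theorem}\label{thm:lkb}
Let $n\geq4$ and $q\neq1$. Whenever the LKB representation is absolutely irreducible, it is rigid and $\rho(J)$ is not a scalar.
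\end{theorem}

\begin{proof}
Put $Q_i=(\sigma_i-1)(\sigma_i+q)$. The formulas show that $Q_i$ vanishes modulo $v_{i,i+1}$, and that
\begin{equation}\label{eq:Q}
Q_iv_{i+1,j}=tq(q-1)v_{i,i+1}\neq0\qquad(j>i+1).
\end{equation}
So $Q_i$ has rank one, and the minimal polynomial of $\sigma_i$ has degree at most $3$.

We first prove primitivity. Suppose $V=\bigoplus V_s$ is a nontrivial system of imprimitivity. By Lemma \ref{lem:sigma} the nontrivial cycles of $\sigma_1$ have length $2$ or $3$. If $\sigma_1$ moves $V_s$ and $v\in V_s$, then the component of $Q_1v$ in $\sigma_1V_s$ is $(q-1)\sigma_1v$. As $Q_1$ has rank one, the summands are lines and $\sigma_1$ has only one nontrivial cycle. Thus each $\sigma_i$ acts on $\binom n2$ lines as a single cycle of length $2$ or $3$. Two disjoint cycles do not satisfy the braid relation, and neither do two $3$-cycles with exactly one common point. Hence $\sigma_{i+1}$ moves at most one line fixed by $\sigma_i$. In total at most $n+1<\binom n2$ lines are moved, contradicting transitivity.

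Next we bound $\End_{\B_{n-1}}(V)$. By \eqref{eq:Q} and $\sigma_iv_{i+1,j}=v_{i,j}$, the vector $v_{n-1,n}$ generates $V$ as a $\B_{n-1}$-module. It is fixed by $\B_{n-2}$. So evaluation at $v_{n-1,n}$ embeds $\End_{\B_{n-1}}(V)$ in the fixed space of $\B_{n-2}$. A vector $\sum c_{i,j}v_{i,j}$ in this fixed space satisfies
\[
c_{i+1,j}=qc_{i,j},\qquad c_{h,i+1}=qc_{h,i}\qquad(i\leq n-3,\ h<i,\ j>i+1).
\]
A solution of these equations is determined by $c_{1,2}$, $c_{1,n-1}$, $c_{1,n}$ and $c_{n-1,n}$. The solution $\sum_{i\leq n-2}q^iv_{i,n}$ is not fixed by $\sigma_1$, since its image has $v_{1,2}$-coefficient $tq^2(q-1)$. So the fixed space has dimension at most $3$, and Corollary \ref{cor:prim}(b) applies.

Finally, if $J=\sigma J'\sigma$ were a scalar, then $\sigma^2$ would be proportional to $J'^{-1}$, and would preserve the span of the $v_{i,j}$ with $j<n$. But the coefficient of $v_{1,n}$ in $\sigma^2v_{1,n-1}$ is $q(1-q)\neq0$.
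\end{proof}

By \eqref{eq:list}, over $\C$ such a representation has exactly $4n$ extensions, of which $2n$ are non-standard. For $n=3$ and generic parameters, rigidity follows from Theorem \ref{thm:ratios}. So the non-standard extensions computed for $n=3,4$ in \cite[\S3.3]{BKMR} are the first two cases of the family $T=\lambda\bar\gamma$.

\section{Representations with no extension}\label{s:none}

\subsection{A family of test representations}
Let $R=k[q^{\pm1}]$, where $q$ is now an indeterminate. Let $m=1$ if $n=3$, let $m=2$ if $n=4$, and let $m\in\{2,3\}$ if $n\geq5$.

\begin{lemma}\label{lem:family}
There are a representation $\VV$ of $\B_n$ on a free $R$-module of finite rank and a nonzero polynomial $d\in qk[q]$ with the following properties.
\begin{enumerate}
\item[(a)] Let $F\supseteq k$ be a field and let $a\in F$ with $d(a)\neq0$. The specialization $\VV_a$ at $q=a$ has an $F$-linear extension to $\NB_n$ if and only if $a^{2m}$ is a $2n$th power in $F$.
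\item[(b)] Let $\Lambda=R$, or let $\Lambda=R/(g^r)$ with $g\in k[q]$ irreducible and not dividing $d$. Then every $k$-linear extension of $\VV\ot_R\Lambda$ is $\Lambda$-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
We arrange that $z$ acts by $q^{m(n-1)}$ and that each $\VV_a$ is rigid. Then (a) follows from \eqref{eq:list}. For (b) we must show that $T$ commutes with $q$.

\emph{The case $n=3$.} We have $\B_3=\langle\gamma,\Delta\mid\gamma^3=\Delta^2\rangle$ with $\sigma_1=\gamma^{-1}\Delta$. Take $d=q(8q^2+1)$ and
\[
\gamma=\begin{pmatrix}0&0&1\\q&0&0\\0&q&0\end{pmatrix},\qquad
\Delta=\begin{pmatrix}q&1&0\\0&-q&0\\0&0&-q\end{pmatrix},\qquad
\sigma_1=\begin{pmatrix}0&-1&0\\0&0&-1\\q&1&0\end{pmatrix}.
\]
Then $\gamma^3=\Delta^2=q^2$, and $\sigma_1$ has characteristic polynomial $x^3+x-q$. The operator $\Delta+q$ is the product of the column $e=(1,0,0)^t$ and the row $f=(2q,1,0)$. The columns $e,\gamma e,\gamma^2e$ form a basis, and the rows $f,f\gamma,f\gamma^2$ have determinant $-q^2(8q^2+1)$. So when $d(a)\neq0$ the operators $\gamma^i(\Delta+a)\gamma^j$ span all matrices, and $\VV_a$ is absolutely irreducible. The polynomial $x^3+x-a$ has no factor $x^2-c$ or $x^3-c$, so $\VV_a$ is primitive over $\bar F$ by Lemma \ref{lem:sigma}. Its dimension is prime, so it is rigid by Corollary \ref{cor:prim}(a). Finally $q=\sigma_1^3+\sigma_1=\sigma_2^3+\sigma_2$, so $T\sigma_1=\sigma_2T$ implies $Tq=qT$.

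\emph{The case $n\geq4$.} We use the Specht modules $S^\mu$ of the Hecke algebra $(\sigma_i-1)(\sigma_i+q)=0$, indexed so that $S^{(n)}$ is the trivial representation. Take $d=q\prod_{j=1}^n(q^j-1)$. The following facts are standard; see \cite[Chapter 3]{Mathas}, with the generators there rescaled.
\begin{itemize}
\item $S^\mu$ is free over $R$, and $z$ acts on it by $q^{\binom n2-c(\mu)}$. Here $c(\mu)$ is the sum of $j-i$ over the boxes $(i,j)$ of $\mu$.
\item If $d(a)\neq0$, the $S^\mu_a$ are absolutely irreducible and pairwise non-isomorphic. The restriction of $S^\mu_a$ to $\B_{n-1}$ is the direct sum of the $S^\nu_a$ with $\nu$ obtained from $\mu$ by removing a box.
\end{itemize}
Let $\VV=S^\mu$, with $\mu=(n-2,2)$ if $m=2$ and $\mu=(n-3,2,1)$ if $m=3$. In both cases $\binom n2-c(\mu)=m(n-1)$. Each $\VV_a$ is rigid by Theorem \ref{thm:hecke}.

By the branching rule, $\VV_a$ has no nonzero vector fixed by $\B_{n-1}$. The same is true of $\VV\ot\Lambda$: embed $R$ in $k(q)$, or filter $R/(g^r)$ by the powers of $g$. Let $T$ be a $k$-linear extension and put $q'=T^{-1}qT$. For $i\leq n-2$, conjugating the quadratic relation for $\sigma_{i+1}$ gives $(\sigma_i-1)(\sigma_i+q')=0$. Subtracting the relation for $\sigma_i$, we get $(\sigma_i-1)(q'-q)=0$. So the image of $q'-q$ is fixed by $\B_{n-1}$, and $q'=q$.
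\end{proof}

For example, take $k=F=\Q$ and $a=2$. Since $0<m<n$, we obtain for every $n\geq3$ an absolutely irreducible rational representation with no extension over $\Q$.

\subsection{Proof of Theorem \ref{thm:exist}}
Proposition \ref{prop:std} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. Suppose that (iii) fails, and put $k'=k(\sqrt{-1})$. Then some prime $\ell\mid n$ either is the characteristic of $k$ or divides the degree of a finite extension of $k'$. In Lemma \ref{lem:family} take $m=3$ if $\ell=2$ and $n\geq6$, and take $m=\min(2,n-2)$ otherwise.

Call an element $a$ of a field $F\supseteq k$ \emph{obstructing} if
\begin{itemize}
\item $d(a)\neq0$ and $a$ is not an $\ell$th power in $F$, and
\item in case $\ell=2$, every fourth root of unity in $F$ is a square in $F$.
\end{itemize}
For such $a$ there is no $b\in F$ with $a^{2m}=b^{2n}$. If $\ell$ is odd, this is because $2m$ is prime to $\ell$. If $n=4$, the equation would make $a/b^2$ a fourth root of unity, and so $a$ a square. If $\ell=2$ and $n\geq6$, it would give $a^3=\pm b^n$, and again $a$ would be a square. By Lemma \ref{lem:family}(a), $\VV_a$ has no $F$-linear extension.

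\emph{Case 1: $\ell$ is not the characteristic.} We find an obstructing element in a finite extension $F$ of $k$. If $k$ is finite, take a large finite field $F$ containing the $\ell$th roots of unity, and the eighth roots of unity if $\ell=2$. At least half of its nonzero elements are not $\ell$th powers, so one of these is not a root of $d$.

Let $k$ be infinite. Inseparable degrees are prime to $\ell$, so $k'$ has a finite Galois extension of degree divisible by $\ell$, which we may take to contain the $\ell$th roots of unity. Let $F$ be the fixed field of an automorphism of order $\ell$. This automorphism fixes the $\ell$th roots of unity. By Kummer theory, $F$ therefore has an element $a$ which is not an $\ell$th power. If $\ell=2$ and $\sqrt{-1}$ is not a square in $F$, replace $F$ by $F(\xi)$ with $\xi^2=\sqrt{-1}$, and take $a=\xi$. This is not a square in $F(\xi)$, because its norm $-\sqrt{-1}$ is not a square in $F$. Finally, multiply $a$ by a suitable $\ell$th power from $k$ to ensure $d(a)\neq0$.

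Now let $g$ be the minimal polynomial of the obstructing element $a$ over $k$. Regard $\VV\ot R/(g)$ as a finite-dimensional representation over $k$. By Lemma \ref{lem:family}(b) any extension of it is linear over $R/(g)=k(a)$, and so yields an $F$-linear extension of $\VV_a$. Hence it has none.

\emph{Case 2: $\ell$ is the characteristic.} Choose $b$ separable over $k$ with $d(b)\neq0$. Let $g$ be its minimal polynomial and $L=k(b)$. The substitution $q=b+\epsilon$ identifies $R/(g^r)$ with $L[\epsilon]/(\epsilon^r)$ for all $r$. The element $a=b+\epsilon$ of $F=L((\epsilon))$ is obstructing: it is transcendental over $k$, its derivative is nonzero, and in characteristic $2$ the only fourth root of unity is $1$. So the polynomial equations \eqref{eq:T} and $T^{2n}=1$, in the entries of $T$, have no solution in $L[[\epsilon]]$.

Greenberg's theorem \cite{Gr} says that a finite system of polynomial equations over $L[[\epsilon]]$ which is solvable modulo every power of $\epsilon$ is solvable in $L[[\epsilon]]$. So for some $r$ the representation $\VV\ot R/(g^r)$ has no extension linear over $R/(g^r)$. It is finite-dimensional over $k$, and by Lemma \ref{lem:family}(b) it has no $k$-linear extension either.

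In both cases (i) fails. For the last assertion of the theorem, note that (iii) holds for all $n\geq3$ exactly when $k$ has characteristic $0$ and $k(\sqrt{-1})$ is algebraically closed.\qed

\subsection{Infinite-dimensional representations}
The restriction to finite dimensions cannot be dropped from Theorem \ref{thm:exist}, although it can be in the unitary setting.

\begin{prop}
Over every field $k$ there is a representation of $\B_n$ of countable dimension with no extension to $\NB_n$. On the other hand, every unitary representation of $\B_n$ on a complex Hilbert space has a unitary standard extension.
\end{prop}

\begin{proof}
Regard $\VV$ as a representation over $k$. An extension would be $R$-linear by Lemma \ref{lem:family}(b), and so would give an extension over $k(q)$. This contradicts Lemma \ref{lem:family}(a), since $0<m<n$ and so $q^{2m}$ is not a $2n$th power in $k(q)$.

In the unitary case, choose a Borel function $f$ on the unit circle with $f(x)^n=x^{-1}$. By the spectral theorem $D=f(\rho(z))$ is unitary and commutes with $\B_n$. Then $T=\gamma D$ is a standard extension with $T^n=1$.
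\end{proof}

\end{document}
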